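# Discrete Breathers in Hexagonal Dusty Plasma Lattices at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localized vibrations of the hexagonal Klein–Gordon lattice with a soft, asymmetric quartic potential are studied without assuming weak coupling or small amplitude. A breather of least action is shown to exist at every frequency below the phonon band whose second harmonic lies above the band, apart from an explicit margin due to the asymmetry. In an explicit upper part of this window it has at most one unstable Floquet multiplier. If nondegenerate, it is spectrally stable there if and only if its energy does not increase with frequency. For dust crystals with weak asymmetry, stable breathers are proved to exist for every coupling $-1/25\le\varepsilon<0$. Of the three experimental parameter sets examined by Koukouloyannis and Kourakis, the first supports spectrally stable breathers. The second supports breathers, although it lies beyond their numerical limit. The third supports no stable ones.

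## I. Introduction

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. Most rigorous results about them are perturbative. Single-site breathers exist and are linearly stable near the anticontinuous limit [2–4], where multisite breathers can also be classified [5–8]. Small-amplitude breathers are obtained from nonlinear Schrödinger approximations [9,10]. Away from these limits, existence has been approached by variational methods, for hard potentials [11] and for Fermi–Pasta–Ulam chains [12], and by fixed-point methods [13]. Stability has been proved with computer assistance for particular breathers of such chains [14]. The general tool available is the energy criterion of Kevrekidis, Cuevas-Maraver and Pelinovsky [15]. It detects multipliers that leave the unit circle at $+1$ but, as those authors point out, it does not exclude period doubling or oscillatory instabilities.

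Dusty plasma crystals are a setting in which this gap matters. Koukouloyannis and Kourakis [1] modelled the vertical motion of a hexagonal dust layer by a Klein–Gordon lattice with negative coupling $\varepsilon$. Their analytical results hold for unspecified small $|\varepsilon|$. To reach the measured couplings they continued breathers numerically at fixed frequency. They found a stable single-site breather for one of three parameter sets, while for the other two the continuation ended before the measured value.

Our aim is to treat finite coupling analytically. We prove existence throughout an explicit frequency window (Theorem 1). We then show that the energy criterion is necessary and sufficient for the resulting breathers in the upper part of that window (Theorem 2). Finally, we construct stable breathers in a coupling range that contains the first experimental value (Theorem 3). To our knowledge these results are new.

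Several of the methods have a history. The constraint used for existence is the generalized Nehari manifold of Pankov [16]; see also [17]. The usual sign and monotonicity hypotheses fail here because of the cubic term, and Lemmas 1 and 2 replace them. The comparison of periodic and antiperiodic indices goes back to Bott and Krein [18,19]. The link between convexity of the least action and stability is familiar for solitary waves [20].

Section II sets up the lattice, and Section III contains the general existence and stability results. Section IV recalls the dust crystal model, to which these results are applied in Section V. Section VI summarizes.

## II. Hamiltonian description of the lattice

Each site $n$ of the infinite hexagonal (triangular) lattice has six neighbors. The Hamiltonian of [1] is

$$
\sum_n\Big[\frac{p_n^2}{2}+V(x_n)\Big]+\frac{\varepsilon}{2}\sum_{\text{bonds }nn'}(x_n-x_{n'})^2,\qquad V(x)=\frac{x^2}{2}+\frac{ax^3}{3}+\frac{bx^4}{4}.
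$$

We take $b<0$ and allow either sign of $\varepsilon$. Put $x_n(t)=|b|^{-1/2}u_n(\tau)$, $\tau=\omega t$ and $\alpha=a/\sqrt{|b|}$. A motion of frequency $\omega$ is then a $2\pi$-periodic solution of

$$
\omega^2u''+Lu+\alpha u^2-u^3=0,\qquad L=1+\varepsilon(6-T),\tag{1}
$$

where $T$ sums over the six neighbors. The symbol of $T$ is $|1+e^{ik_1}+e^{ik_2}|^2-3$, with range $[-3,6]$. For $\varepsilon>-1/9$ the phonon band is therefore $[\nu_-,\nu_+]$, where

$$
\nu_-^2=\min(1,1+9\varepsilon),\qquad \nu_+^2=\max(1,1+9\varepsilon).
$$

Write $\langle\cdot\rangle$ for the average over $\tau$, and set $[\![g]\!]=\sum_n\langle g_n\rangle$ and $\|g\|^2=[\![g^2]\!]$. A *breather* is a nonconstant solution of (1) in $X=H^1(\mathbb R/2\pi\mathbb Z;\ell^2)$. The solutions in $X$ are the critical points of the action functional

$$
\Phi(u)=\tfrac12Q(u)+[\![\tfrac{\alpha}{3}u^3-\tfrac14u^4]\!],\qquad Q(u)=[\![uLu-\omega^2u'^2]\!].
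$$

In these units a breather has action variable $J=\omega\|u'\|^2$ and energy $H=\Phi+\omega J$.

We work in the window

$$
\tfrac14\nu_+^2+4\alpha^2<\omega^2<\nu_-^2.\tag{2}
$$

Split $X=E\oplus F$ and $u=v+w$, where $E$ contains the harmonics $0,\pm1$ and $F$ contains the rest. Then $Q$ is positive on $E$, and $B=-Q|_F$ satisfies

$$
B(w)\ge\delta\|w\|^2,\qquad \delta=4\omega^2-\nu_+^2>16\alpha^2.
$$

The quantity $Q(v)+B(w)$ is equivalent to $\|u\|_X^2$, locally uniformly in the parameters.

The Hessian of $\Phi$ at $u$ is $q(y)=[\![yAy]\!]$, where

$$
A=\omega^2\partial_\tau^2+K(\tau),\qquad K=L+2\alpha u-3u^2\le\nu_+^2+\alpha^2/3.\tag{3}
$$

Thus $\Phi$ is uniformly concave along $F$. The *index* of $u$ is the number of negative directions of the reduced form $\hat q(v)=\max_{y\in F}q(v+y)$ on $E$.

## III. Existence and stability of discrete breathers at finite coupling

### A. Existence of least-action breathers

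**Theorem 1.** *Under (2), the minimum $c(\omega)$ of $\Phi$ over the nonzero solutions of (1) in $X$ is attained. It is positive and continuous in $\omega$. Every minimizer has minimal period $2\pi$, decays exponentially in $n$, and has index one.*

We call these minimizers *least-action breathers*.

**Lemma 1.** *Let $x$ be a real continuous $2\pi$-periodic function, let $v$ be its part with harmonics $0,\pm1$, and let $w=x-v$. Then*

$$
\langle x^3w\rangle\ge-\tfrac18\langle x^4\rangle,\qquad \langle v^4\rangle\le\tfrac94\langle x^4\rangle .
$$

*Proof.* Write $v=s+\sqrt{2r}\cos(\tau-\tau_0)$ and $p=\langle x^2\rangle\ge s^2+r$. The variance of $v^2$ is

$$
4s^2r+\tfrac12r^2\le\tfrac54(s^2+r)^2\le\tfrac54p^2,
$$

which gives the second inequality. Let $d^2$ be the variance of $x^2$. From $-2xw\le v^2-x^2$ and the Cauchy–Schwarz inequality,

$$
-2\langle x^3w\rangle\le\langle x^2v^2\rangle-\langle x^4\rangle\le\tfrac{\sqrt5}{2}pd-d^2\le\tfrac14(p^2+d^2)=\tfrac14\langle x^4\rangle.\qquad\square
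$$

Let $\mathcal N$ be the set of $u\ne0$ at which $D\Phi(u)$ vanishes on $\mathbb Ru+F$. It contains all nonzero solutions. By concavity it does not meet $F$.

**Lemma 2.** *(a) On $\mathcal N$, $\Phi$ coincides with a weakly sequentially lower semicontinuous functional $\Psi(u)\ge\frac16Q(v)+\frac18B(w)$.*

*(b) For $u\in\mathcal N$, the form $q$ is uniformly negative definite on $Y=\mathbb Ru\oplus F$.*

*Proof.* (a) Set $\Psi=\Phi-\frac13D\Phi(u)(u+w)$. Explicitly,

$$
\Psi=\frac{Q(v)}6+\Big(\frac{B(w)}6-\frac{\delta\|w\|^2}{24}\Big)+\sum_n\Big\langle\frac{u_n^4}{12}+\frac{u_n^3w_n}{3}-\frac{\alpha u_n^2w_n}{3}+\frac{\delta w_n^2}{24}\Big\rangle .
$$

By Lemma 1, each summand is at least $\frac1{24}\langle u_n^4-8|\alpha|u_n^2|w_n|+\delta w_n^2\rangle\ge0$. Each summand is weakly continuous, so Fatou's lemma applies to the sum. The first two terms are positive quadratic forms, and the second is at least $B(w)/8$.

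(b) Put $W=[\![u^4]\!]$. The equation $D\Phi(u)w=0$ and Lemma 1 give

$$
B(w)=[\![\alpha u^2w-u^3w]\!]\le\tfrac14\sqrt{WB(w)}+\tfrac18W,
$$

so $B(w)\le W/4$. For $y\in Y$,

$$
q(u,y)=q(u,y)-2D\Phi(u)y=-Q(u,y)-[\![u^3y]\!].
$$

Hence, for $y\in F$,

$$
q(u+y)=-Q(v)+B(w)-W+2B(w,y)-B(y)+[\![-2u^3y+(2\alpha u-3u^2)y^2]\!].
$$

Use $2\alpha u\le\frac12u^2+2\alpha^2$ and $2\alpha^2\|y\|^2\le\frac18B(y)$, followed by

$$
2B(w,y)-\tfrac78B(y)\le\tfrac87B(w),\qquad -2u^3y-\tfrac52u^2y^2\le\tfrac25u^4 .
$$

This gives $q(u+y)\le\frac{15}{7}B(w)-\frac35W\le-\frac{9}{140}W$. Since $q$ is uniformly negative on $F$, the claim follows. $\square$

*Proof of Theorem 1.*

*Reduction.* By uniform concavity, $\varphi(v)=\max_{w\in F}\Phi(v+w)$ has a unique maximizer, which depends smoothly on $v$. Fix $v\ne0$. The function $t\mapsto\varphi(tv)$ vanishes at $0$ and is positive for small $t>0$. It tends to $-\infty$, because $\frac\alpha3u^3\le\frac18u^4+\frac29\alpha^2u^2$ and Lemma 1 give

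$$
\Phi(tv+w)\le Ct^2-\tfrac1{18}t^4[\![v^4]\!],
$$

with $C$ independent of $w$. Its critical points with $t>0$ correspond to points of $\mathcal N$. By Lemma 2(b) they are all nondegenerate maxima, so there is exactly one, $t(v)$.

Let $U(v)\in\mathcal N$ be the corresponding point, and put

$$
\Lambda(v)=\Phi(U(v))=\max_{t\ge0,\;w\in F}\Phi(tv+w),\qquad c=\inf_{v\ne0}\Lambda(v)=\inf_{\mathcal N}\Phi .
$$

The maps $U$ and $\Lambda$ are smooth in $v$ and in the parameters. Since $\Phi$ has a positive lower bound on a small sphere in $E$, we have $c>0$. By Lemma 2(a), $|\partial_\omega\Lambda|+|\partial_\varepsilon\Lambda|\le C\Lambda$, locally in the parameters and uniformly in $v$. So $c$ is continuous in $\omega$ and $\varepsilon$.

*Attainment.* Ekeland's principle gives unit vectors $v_j\in E$ with $\Lambda(v_j)\to c$ and $D\Lambda(v_j)\to0$. The points $u_j=U(v_j)$ are bounded by Lemma 2(a). The numbers $t(v_j)$ stay away from $0$ because $c>0$. Since $D\Lambda(v_j)=t(v_j)D\Phi(u_j)|_E$, it follows that $D\Phi(u_j)\to0$. Moreover,

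$$
[\![\tfrac14u_j^4-\tfrac\alpha6u_j^3]\!]=\Phi(u_j)\to c>0,
$$

so $u_j$ does not tend to zero uniformly. After lattice translations, a subsequence converges weakly, and uniformly at each site, to some $u\neq0$. Testing against finitely supported functions gives $D\Phi(u)=0$. Then $c\le\Phi(u)=\Psi(u)\le\liminf\Psi(u_j)=c$.

*Index and period.* Let $u=v+w$ be any minimizer. Then $\hat q=D^2\varphi(v)$, and $\hat q(v)<0$ by Lemma 2(b). The critical point $v$ minimizes $\varphi$ on the smooth hypersurface $\{t(\tilde v)\tilde v\}$. Thus $\hat q\ge0$ on a hyperplane, and the index is one.

If $u$ were constant, then $u$, $u\cos\tau$ and $u\sin\tau$ would be three negative directions. So $u'\ne0$. As $q(u')=0$, we have $u'\notin F$. The first harmonic of $u$ is therefore nonzero.

*Decay.* Write (1) as $(\omega^2\partial_\tau^2+L+\chi)u=g$. Here $\chi$ is multiplication by $\alpha u_n-u_n^2$ outside a large ball, and $g$ has finite support. By (2) and the smallness of $\chi$, the operator on the left is invertible. Conjugation by $e^{\gamma\min(|n|,R)}$ changes it by $O(\gamma)$, uniformly in $R$. Taking $\gamma$ small and letting $R\to\infty$ gives exponential decay. $\square$

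**Remark.** As $\varepsilon\to0$ at fixed $\omega$, these solutions become single-site breathers. Indeed, the attainment argument gives a nonzero weak limit that solves the uncoupled problem and has least action. The limit has exactly one excited site, since each such site contributes at least $c$. Equality in the semicontinuity of $\Psi$ makes the convergence strong. Under the usual anharmonicity condition $d\omega/dJ\ne0$, local uniqueness identifies the solutions for small $|\varepsilon|$ with those of [2].

### B. Stability of least-action breathers

Let $M$ be the monodromy operator of $\omega^2y''+K(\tau)y=0$, acting on $z=(y,y')\in\ell^2\times\ell^2$. A breather is *spectrally stable* if the spectrum of $M$ lies on the unit circle. It is *nondegenerate* if $\ker A=\mathbb Ru'$. In that case the implicit function theorem places it on a smooth family parametrized by $\omega$, along which $dH/d\omega$ is taken.

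We now assume, in addition to (2), that

$$
\tfrac94\omega^2>\nu_+^2+\tfrac13\alpha^2.\tag{4}
$$

**Theorem 2.** *Let $u$ be a least-action breather whose frequency satisfies (2) and (4).*

*(a) At most one Floquet multiplier, counted with algebraic multiplicity, lies outside the unit circle. If there is one, it is real.*

*(b) If $u$ is nondegenerate, it is spectrally stable if and only if $dH/d\omega\le0$. If $dH/d\omega>0$, there is a multiplier greater than $1$. If $dH/d\omega<0$, the powers of $M$ are uniformly bounded on an invariant complement of the phase and frequency modes.*

*(c) Suppose that $\tilde\omega\mapsto c(\tilde\omega)+I\tilde\omega$ has a local minimum at $\omega$. Then $J=I$ and $u$ is spectrally stable, whether or not it is degenerate.*

The proof uses the symplectic form $\Omega(z,\tilde z)=y'\cdot\tilde y-y\cdot\tilde y'$ and the $M$-invariant quadratic form

$$
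\mathcal E(z)=\Omega(z,Mz),\qquad \mathcal E(z,\tilde z)=\tfrac12\Omega\big(z,(M-M^{-1})\tilde z\big).
$$

The kernel of $\mathcal E$ is $\ker(M-1)\oplus\ker(M+1)$. We write $n_-$ for the number of negative directions of a form. A subscript $\lambda$ indicates that $K$ is replaced by $K+\lambda$.

Differentiating the linear equation in $\lambda$ gives

$$
\Omega(M_\lambda z,\partial_\lambda M_\lambda\tilde z)=G(z,\tilde z):=\omega^{-2}\int_0^{2\pi}y\cdot\tilde y\,d\tau ,
$$

where $y,\tilde y$ are the solutions with data $z,\tilde z$. The form $G$ is positive definite. If $M_\lambda z_\pm=\pm z_\pm$, it follows that

$$
\partial_\lambda\mathcal E_\lambda(z_++z_-)=G(z_+-z_-,\,z_++z_-)=G(z_+)-G(z_-).\tag{5}
$$

**Lemma 3.** *For all sufficiently small $\lambda\ge0$, $n_-(\mathcal E_\lambda)\le1$.*

*Proof.* First restrict $K$ to a box of $N$ sites, with projection $\Pi$. Let $p_+$ and $p_-$ count the positive eigenvalues of $\omega^2\partial_\tau^2+\Pi K\Pi+\lambda$ with periodic and antiperiodic boundary conditions, respectively. We claim that, outside a discrete set of $\lambda$,

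$$
n_-(\mathcal E_\lambda)=N-p_++p_-.\tag{6}
$$

For very negative $\lambda$ we have $p_\pm=0$, and integration by parts excludes multipliers on the unit circle. Then $\mathcal E_\lambda$ is nondegenerate and vanishes on the $N$-dimensional stable subspace, so $n_-=N$. As $\lambda$ increases through a degenerate value, $p_\pm$ increases by $\dim\ker(M_\lambda\mp1)$. By (5), $n_-$ changes by $\dim\ker(M_\lambda+1)-\dim\ker(M_\lambda-1)$. This proves (6).

Now fix a small $\lambda>0$. By (3) and (4), the antiperiodic form is negative on functions without the harmonics $\pm\frac12$. Hence $p_-\le2N$.

To bound $p_+$, let $E_+\subset E$ be a hyperplane on which $\hat q\ge0$. Let $\Theta v\in F$ be the maximizer defining $\hat q(v)$. The map $\Theta$ is compact, since $E$ and $F$ are coupled only by $2\alpha u-3u^2$, which vanishes at infinity. Thus $(1-\Pi)\Theta\to0$ in norm as the box grows. For $v\in E_+\cap\Pi E$ and $y=v+\Pi\Theta v$,

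$$
q(y)+\lambda\|y\|^2=\hat q(v)+q\big((1-\Pi)\Theta v\big)+\lambda\|y\|^2\ge(\lambda-o(1))\|v\|^2 .
$$

So $p_+\ge3N-1$ for large boxes, and (6) gives $n_-\le1$.

As the boxes exhaust the lattice, the Dyson series shows that the truncated monodromies converge strongly. Negative definiteness on a fixed plane is an open condition, so $n_-(\mathcal E_\lambda)\le1$ on the infinite lattice. The countably many exceptional values of $\lambda$, and $\lambda=0$, follow by continuity. $\square$

*Proof of Theorem 2(a).* The operator $M$ is a compact perturbation of the monodromy of the linear lattice. The spectrum of the latter consists of the arcs $e^{\pm2\pi i\nu/\omega}$ with $\nu\in[\nu_-,\nu_+]$. These arcs avoid $\pm1$, because $1<\nu/\omega<3/2$. Off the arcs, the spectrum of $M$ consists of isolated eigenvalues of finite multiplicity.

Take a finite set of multipliers outside the circle, closed under conjugation and of total multiplicity $d$. Together with their reciprocals they define a real spectral subspace of dimension $2d$. There $\mathcal E$ is nondegenerate and vanishes on the contracting half, so it has $d$ negative directions. Lemma 3 gives $d\le1$. $\square$

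For the other parts, suppose that $\xi\in X$ solves

$$
A\xi=-2\omega u'',\qquad\text{and put}\qquad \kappa=\|u'\|^2+2\omega[\![u'\xi']\!].\tag{7}
$$

For a nondegenerate breather we may take $\xi=\partial_\omega u$, and then $\kappa=dJ/d\omega$. Since $d\Phi/d\omega=-J$, we have $dH/d\omega=\omega\kappa$.

The phase mode $u'$ and the frequency mode $\xi+\tau u'/\omega$ both solve the linearized equation. Their initial data $z_0,z_1$ satisfy $Mz_0=z_0$ and $Mz_1=z_1+(2\pi/\omega)z_0$. Averaging their constant symplectic product over $\tau$ gives $\Omega(z_1,z_0)=\kappa/\omega$. Therefore

$$
\mathcal E(z,z_1)=\frac{2\pi}{\omega}\Omega(z,z_0),\qquad \mathcal E(z_1)=\frac{2\pi\kappa}{\omega^2}.\tag{8}
$$

**Lemma 4.** *If (7) has a solution with $\kappa\le0$, then $u$ is spectrally stable.*

*Proof.* Otherwise, by (a), there are real multipliers $\rho,1/\rho\ne\pm1$. Their eigenvectors span a plane on which $\mathcal E$ has signature $(1,1)$. By Lemma 3, $\mathcal E\ge0$ on the $\mathcal E$-orthogonal complement of this plane.

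The eigenvectors are $\Omega$-orthogonal to $z_0$, so by (8) the vector $z_1$ lies in that complement. Since $\mathcal E(z_1)\le0$, the Cauchy–Schwarz inequality puts $z_1$ in the kernel of $\mathcal E$. This contradicts the first formula in (8), because $z_0\ne0$. $\square$

*Proof of Theorem 2(b).* Lemma 4 gives spectral stability for $\kappa\le0$.

*Boundedness for $\kappa<0$.* Suppose $Mz_-=-z_-$ with $z_-\ne0$. By (5) and (8), $\mathcal E_\lambda$ would be negative definite on the span of $z_1$ and $z_-$ for small $\lambda>0$, contrary to Lemma 3. So $-1$ is not a multiplier.

Let $Z$ be the $\Omega$-orthogonal complement of $z_0$ and $z_1$. It is an invariant complement of their span, and $\mathcal E\ge0$ on $Z$ by (8) and Lemma 3. On $Z$ the operator $M-M^{-1}$ is injective and Fredholm of index zero, hence invertible. Thus $\mathcal E$ is equivalent to the squared norm on $Z$, and its conservation bounds the powers of $M$.

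*Instability for $\kappa>0$.* For $\sigma\ge0$ let

$$
A_\sigma=\omega^2(\partial_\tau+\sigma)^2+K:\;X\to X^*,
$$

and define $A^0_\sigma$ in the same way with $L$ in place of $K$. The symbol $\nu^2+\omega^2(\sigma+ik)^2$ of $A_\sigma^0$ never vanishes and has modulus at least $\omega^2\sigma^2$. So $(A^0_\sigma)^{-1}A_\sigma$ is a compact perturbation of the identity, and it tends to the identity as $\sigma\to\infty$. When it is invertible, denote its Leray–Schauder degree by $\operatorname{sgn}A_\sigma=\pm1$. We use the same notation for compact perturbations of $A_\sigma$.

Let $Py=\gamma[\![u'y]\!]u'$ with $\gamma>0$ small. Then $A+P$ is invertible and is negative on $Y$. Its reduced form dominates $\hat q$, so it has exactly one negative direction.

Completing the square makes $A+P$ block diagonal on $E\oplus F$. Deform the triangular factors to the identity, and deform the negative $F$-block linearly to that of $A^0_0$. The $E$-block is its absolute value times a reflection in a line; deform the absolute value linearly to the $E$-block of $A_0^0$. These deformations pass through invertible compact perturbations of $A_0^0$, so $\operatorname{sgn}(A+P)=-1$.

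For small $\sigma$, the operator $A_\sigma$ is the product of $A_\sigma+P$ and a rank-one perturbation of the identity with determinant

$$
\Delta(\sigma)=1-\gamma[\![u'(A_\sigma+P)^{-1}u']\!].
$$

Choose $\xi$ orthogonal to $u'$. By (7),

$$
(A_\sigma+P)(u'+\sigma\omega\xi)=\gamma\|u'\|^2u'+\sigma^2\omega^2(u'+2\omega\xi')+O(\sigma^3).
$$

Applying the inverse and pairing with $u'$ gives

$$
\Delta(\sigma)=\frac{\omega^2\kappa}{\gamma\|u'\|^4}\,\sigma^2+O(\sigma^3).
$$

Hence $\operatorname{sgn}A_\sigma=-1$ for small $\sigma>0$, whereas $\operatorname{sgn}A_\sigma=+1$ for large $\sigma$. Some $A_\sigma$ with $\sigma>0$ therefore has a kernel, and $e^{2\pi\sigma}$ is a multiplier. $\square$

*Proof of Theorem 2(c).* Write $u=v+w$ and take $\zeta\in E$. The point $U(v+h\zeta)$, computed at frequency $\omega+h$, has the form $u+h\xi+O(h^2)$ with $\xi\in\zeta+Y$. Expanding its action gives

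$$
c(\omega+h)\le c(\omega)-Jh+\tfrac12\Gamma(\xi)h^2+O(h^3),\qquad \Gamma(\xi)=q(\xi)-4\omega[\![u'\xi']\!]-\|u'\|^2 .
$$

The hypothesis forces $J=I$ and $\Gamma(\xi)\ge0$. Consequently $\sup_{\zeta+Y}\Gamma\ge0$ for every $\zeta\in X$.

If $\zeta\in\ker A$ and $s\in\mathbb R$, then

$$
\sup_{s\zeta+Y}\Gamma=\sup_Y\Gamma-4\omega s[\![u'\zeta']\!].
$$

The first term on the right is finite by Lemma 2(b), so $[\![u'\zeta']\!]=0$. By the Fredholm alternative, (7) has a solution $\xi$. This solution is a critical point of $\Gamma$, and $\Gamma$ is concave along $Y$. Hence

$$
-\kappa=\Gamma(\xi)=\sup_{\xi+Y}\Gamma\ge0,
$$

and Lemma 4 applies. $\square$

### C. Three-site breathers

For completeness we remove a sign assumption from the weak-coupling analysis of [1,7]. Let $x(\tau)=\sum A_k\cos k\tau$ be the uncoupled oscillation, and put

$$
f(\phi)=\tfrac12\sum k^2A_k^2\cos k\phi=\langle x'(\tau)x'(\tau+\phi)\rangle,\qquad \beta=\varepsilon\,d\omega/dJ .
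$$

To leading order, the squared characteristic exponents found there are $-\beta[2f(0)+f(\pi)]$ and $-3\beta f(\pi)$ for the out-of-phase breather, and $-3\beta f(2\pi/3)$ for the vortex. The signs of $f(\pi)$ and $f(2\pi/3)$ were inferred from the typical size of the Fourier coefficients. The first sign also arises for chains [5].

**Proposition.** *For every oscillation in a single potential well, $f(\pi)<0$ and $f(2\pi/3)<0$.*

*Proof.* The function $x'$ is odd and has one sign on $(0,\pi)$. Thus $x'(\tau)x'(\tau+\pi)<0$ almost everywhere, which gives the first inequality.

By energy conservation, $h=|x'|$ first increases and then decreases on $(0,\pi)$. For $0<\tau<\pi/3$, let $h_1,h_2,h_3$ be its values at the ordered points $\tau$, $\frac{2\pi}3-\tau$ and $\frac{2\pi}3+\tau$. By symmetry, $3f(2\pi/3)$ is the average of $h_1h_3-h_2(h_1+h_3)$ over this interval. That expression is negative because $h_2\ge\min(h_1,h_3)>0$. $\square$

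At weak coupling and nonresonant frequency, the out-of-phase breather is therefore unstable whenever $\beta\ne0$, and the vortex is unstable whenever $\beta>0$.

## IV. The model for hexagonal dust crystals

In the model of [1], $x_n$ is the height of a grain above the levitated layer and $V$ is the sheath potential. Damping and horizontal motion are neglected. The grains repel one another, so $\varepsilon=-\eta<0$. Thus $\nu_+=1$ and $\nu_-^2=1-9\eta$. The experimental values quoted in [1] are as follows.

| Set | $a$ | $b$ | $\eta$ | $\alpha^2$ |
|---|---|---|---|---|
| I | 0.01 | −0.04 | 0.034 | 1/400 |
| II | 0.01 | −0.06 | 0.065 | 1/600 |
| III | −0.21 | −0.02 | 0.17 | 2.205 |

The window (2) is nonempty precisely when

$$
\eta<\tfrac1{12}-\tfrac49\alpha^2 .
$$

Up to the terms in $\alpha^2$, this is optimal for nonresonant breathers. If $\frac1{12}\le\eta\le\frac19$, every $\omega\le1$ has a multiple in the phonon band. No breather has $\omega^2>1+\alpha^2/3$, since (3) would then give $q(u')<0$.

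For $\eta>\frac19$ the flat layer is itself unstable. The essential spectrum of $M$ then contains $e^{2\pi\sqrt{9\eta-1}/\omega}>1$, so no breather is spectrally stable.

## V. Discrete breathers in dusty plasma crystals

### A. Stable breathers

Define $\omega_1^2=1-10\eta$ and $\omega_2^2=1-13.8\eta$, and put

$$
I_-=1.32\,\eta(\nu_-+\omega_1),\qquad I_+=1.45\,\eta(\omega_1+\omega_2).
$$

**Theorem 3.** *Let $|\alpha|\le1/20$ and $0<\eta\le1/25$. Then $I_-<I_+$. For every $I\in[I_-,I_+]$ there is an exponentially localized, spectrally stable breather with $J=I$ and frequency in $(\omega_2,\nu_-)$.*

*Proof.* Since $\omega_2^2\ge0.448$, conditions (2) and (4) hold on $[\omega_2,\nu_-)$. If $\omega^2=1-(6+\mu)\eta$, then $L-\omega^2=\eta(\mu+T)$. The frequencies $\omega_2$ and $\omega_1$ correspond to $\mu=7.8$ and $\mu=4$.

*Lower bound at $\omega_2$.* Let $g$ be the convolution kernel of $(\mu+T)^{-1}$. Then $\|g\|_{\ell^2}^2$ is the average of $(\mu+x)^{-2}$ over the density of states of $T$. This density is supported on $[-3,6]$ and has mean $0$ and second moment $6$. These moments are shared by the measure with weights $\frac25,\frac35$ at $-3,2$.

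The function $(\mu+x)^{-2}$ has negative third derivative. On $[-3,6]$ it therefore lies below its quadratic Hermite interpolant with nodes $-3,2,2$. Hence

$$
\|g\|_{\ell^2}^2\le\frac{2/5}{4.8^2}+\frac{3/5}{9.8^2}<\frac1{6.5^2}.
$$

For a complex sequence $\psi$, put $\chi=|\psi|^2\psi$. The Cauchy–Schwarz and Young inequalities give

$$
\|\psi\|_{\ell^4}^8\le(\psi,(\mu+T)\psi)\,(\chi,g*\chi)\le(\psi,(\mu+T)\psi)\,\|g\|_{\ell^2}\|\psi\|_{\ell^4}^6 .
$$

Thus $(\psi,(L-\omega_2^2)\psi)\ge m\|\psi\|_{\ell^4}^2$, where $m=6.5\eta\le0.26$.

Write a nonzero $v\in E$ as $s+\sqrt2\,\mathrm{Re}(\psi e^{i\tau})$, and put $S=\|s\|_{\ell^2}$ and $R=\|\psi\|_{\ell^4}^2$. Since $\nu_-^2\ge0.64$,

$$
\Phi(v)\ge\tfrac12(0.64S^2+mR)-\tfrac14\big(S^4+6S^2R+\tfrac32R^2\big)-\tfrac1{20}\big(\tfrac13S^3+SR\big).
$$

Scale $v$ so that $R+kS^2=\frac23m$, where $k=0.64/m$. The right side becomes

$$
\frac{m^2}6+\Big[\Big(\frac{3k}4-\frac32\Big)S^2-\frac S{20}\Big]R+\Big[\Big(\frac{3k^2}8-\frac14\Big)S^4-\frac{S^3}{60}\Big].
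$$

Here $\frac{3k}4-\frac32\ge0.09/m$ and $\frac{3k^2}8-\frac14\ge1/(8m^2)$. Minimizing each bracket over $S$ shows that the second term is at least $-mR/144\ge-m^2/216$, and that the third is at least $-10^{-6}m^2$. Every ray in $E$ contains such a $v$, so

$$
c(\omega_2)\ge\big(\tfrac16-\tfrac1{216}-10^{-6}\big)m^2>6.84\,\eta^2.\tag{9}
$$

*Upper bound at $\omega_1$.* Let $\psi$ equal $1$ at the origin, $-\frac15$ at its six neighbors, $\frac1{10}$ at the six sites at distance $\sqrt3$, and $0$ elsewhere. Then

$$
\sum\psi_n^2=1.3,\qquad(\psi,T\psi)=-2.4,\qquad\sum\psi_n^4=1.0102,\qquad\sum\psi_n^6<1.0004 .
$$

For $v=\sqrt{2r}\,\psi\cos\tau$ we find $\Phi(v)=1.4\eta r-\frac38(1.0102)r^2$. The derivative of $\Phi$ along $F$ at $v$ is represented by

$$
\alpha r\psi^2\cos2\tau-\tfrac14(2r)^{3/2}\psi^3\cos3\tau .
$$

By (3), the Hessian is everywhere bounded above by the Fourier multiplier $1+\alpha^2/3-j^2\omega_1^2$. Since $\omega_1^2\ge0.6$, this is at most $-1.399$ for $j=2$ and at most $-4.399$ for $j=3$. Completing the square gives

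$$
\varphi(v)\le\Phi(v)+\frac{1.0102\,\alpha^2r^2}{4(1.399)}+\frac{1.0004\,r^3}{8(4.399)}\le1.4\eta r-0.373\,r^2
$$

for $r\le4\eta\le0.16$. The last expression is negative at $r=4\eta$, so the unique maximum of $\varphi$ on this ray occurs at a smaller $r$. Therefore

$$
c(\omega_1)\le\frac{(1.4\eta)^2}{4(0.373)}<1.32\,\eta^2.\tag{10}
$$

*An interior minimum.* For $\eta\le1/25$ we have $\nu_-/\omega_1<1.033$ and $\omega_2/\omega_1>0.864$. Since $1.32(2.033)<1.45(1.864)$, it follows that $I_-<I_+$.

For $I\in[I_-,I_+]$, the bounds (9) and (10) give

$$
I(\nu_--\omega_1)\ge1.32\eta^2>c(\omega_1),\qquad I(\omega_1-\omega_2)\le5.51\eta^2<c(\omega_2)-c(\omega_1).
$$

Recall that $c$ is positive and continuous. The function $c(\omega)+I\omega$ is thus smaller at $\omega_1$ than at $\omega_2$, and smaller than its lower limit at $\nu_-$. It attains its minimum inside $(\omega_2,\nu_-)$. Theorems 1 and 2(c) complete the proof. $\square$

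### B. The experimental parameter sets

**Set I.** Breathers exist at every frequency $0.510\le\omega\le0.833$. For $\omega\ge0.667$, the least-action breathers have no oscillatory instability, and the energy slope decides their spectral stability whenever they are nondegenerate. Theorem 3 gives a continuum of spectrally stable breathers at the measured coupling, one for each $J\in[0.074,0.0759]$. This interval reflects our estimates and is not claimed to be maximal.

**Set II.** Breathers exist at every frequency $0.507\le\omega\le0.644$. The limit $|\varepsilon|\simeq0.049$ reported in [1] therefore concerns only the branch followed there. For this potential, breathers exist for all $|\varepsilon|\le0.082$, which includes the measured value $0.065$.

**Set III.** Here $\eta>1/9$, so the model has no spectrally stable breather at any frequency.

## VI. Conclusions

The hexagonal dust lattice supports breathers up to the coupling $|\varepsilon|=\frac1{12}-\frac49\alpha^2$, at every frequency in the window (2). Under (4), nondegenerate least-action breathers obey an exact stability criterion, $dH/d\omega\le0$. For $|\alpha|\le1/20$, spectrally stable breathers exist for all $-1/25\le\varepsilon<0$. Their existence for the first experimental set, previously supported by numerical continuation, is thus proved.

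Some questions remain open. We have not shown that least-action breathers are unique, or that at finite coupling they coincide with the branch computed in [1]. Their stability for set II is undecided, since the phonon arcs then overlap at $-1$ and Lemma 3 no longer applies. Nonlinear stability, damping, and three-site breathers at finite coupling are not treated.
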